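\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\inter}{int}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}
\title{A criterion for the embedding of weighted Sobolev classes on a John domain: weights that depend on the distance to an $h$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^d$ with two measurable weights $g>0$ and $v\ge0$, and fix $r\in\N$, $1\le p,q\le\infty$. With $\nabla^rf$ standing for the vector of all distributional derivatives of order $r$, the weighted Sobolev class and the weighted Lebesgue norm are
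$$
W^r_{p,g}(\Omega)=\{f:\ \|\nabla^rf/g\|_{L_p(\Omega)}\le1\},\qquad \|f\|_{L_{q,v}(E)}=\|fv\|_{L_q(E)}.
$$
We are concerned with the inclusion
\begin{equation}\label{emb}
W^r_{p,g}(\Omega)\subset L_{q,v}(\Omega)
\end{equation}
when both weights are functions of the distance to a set $\Gamma\subset\partial\Omega$.

The case of a Lipschitz domain and a manifold $\Gamma$ is classical; see \cite{kufner} and the survey in \cite{V1}. Vasil'eva \cite{V1} passed to John domains and $h$-sets. For power weights with slowly varying factors she found sufficient conditions for (\ref{emb}), and showed that (\ref{emb}) fails when the main inequalities between the exponents are strictly reversed. In \cite{V3} (the statements are reproduced in \cite[\S2]{V4}) she treated general pairs of weights satisfying the doubling condition (\ref{doub}) below, for $p>1$, $q<\infty$ and $r+d/q-d/p>0$. For $p\ge q$ her sufficient condition is the discrete form of our condition $\fA<\infty$. For $p<q$ it includes an additional decay assumption on $v$. These results rest on Hardy inequalities on trees \cite{V2}; for $p<q$ the restrictions in the tree inequality were removed in \cite{V5} (see also \cite{ARS}). For powers of the distance to the whole boundary of a John domain, L\'opez-Garc\'ia and Ojea \cite{LO} gave a sufficient condition in terms of the Assouad dimension, and pointed out that a characterization of the exponents was missing.

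The aim of this paper is to obtain conditions that are both necessary and sufficient, and to find out how far such conditions can be expressed through $h$ and the weights alone.

Distances, lengths and closed balls $B_t(x)$ refer to a fixed norm $|\cdot|$ on $\R^d$. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ may depend on the norm and on $\Omega$, $\Gamma$, $h$, $g$, $p$, $q$, $r$, but not on $v$ or on the functions, points and scales involved.

\begin{Def}
A bounded domain $\Omega$ is a John domain if there are $a>0$ and $x_*\in\Omega$ such that every $x\in\Omega$ is joined to $x_*$ by a curve $\gamma_x$, parametrized by arc length from $x$, with $B_{as}(\gamma_x(s))\subset\Omega$ for all $s$.
\end{Def}

\begin{Def}[\cite{bricchi}]
Let $h:(0,1]\to(0,\infty)$ be non-decreasing. A nonempty compact set $\Gamma$ is an $h$-set if it is the support of a finite measure $\mu$ with $\mu(B_t(z))\asymp h(t)$ for $z\in\Gamma$, $0<t\le1$.
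\end{Def}

\begin{Def}[\cite{DS}]
A set $\Gamma$ is uniformly disconnected if there is $c\in(0,1)$ such that for all $z\in\Gamma$, $0<t\le1$ some set $E$ with $z\in E\subset\Gamma\cap B_t(z)$ satisfies $\dist(E,\Gamma\setminus E)\ge ct$.
\end{Def}

We call a pair $(\Omega,\Gamma)$ \emph{admissible} if $\Omega$ is a John domain, normalized by $\diam\Omega\le\frac12$, and $\Gamma\subset\partial\Omega$ is an $h$-set. Put
$$
\varrho(x)=\dist(x,\Gamma),\qquad g=\varphi_g(\varrho),\qquad v=\varphi_v(\varrho).
$$
The function $\varphi_v:(0,1]\to[0,\infty)$ is only assumed measurable. The function $\varphi_g:(0,1]\to(0,\infty)$ is measurable and satisfies
\begin{equation}\label{doub}
\varphi_g(s)\asymp\varphi_g(t),\qquad t/2\le s\le t\le1.
\end{equation}
Throughout, the exponents are such that the unweighted embedding holds on a cube:
\begin{equation}\label{sob}
\delta:=r+\frac dq-\frac dp\ge0,\qquad\text{and }\ \delta>0\ \text{ if }\ q=\infty,\ p>1.
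\end{equation}
This is no restriction. If (\ref{sob}) fails, a power or logarithmic singularity placed at a density point of a set $\{v>\varepsilon\}$ disproves (\ref{emb}) for every nonzero $v$.

Let $\|\cdot\|_{q,I}$ be the norm of $L_q(I,dt/t)$, let $\frac1p+\frac1{p'}=1$, $\frac1\nu=\bigl(\frac1q-\frac1p\bigr)_+$, and set
$$
u(t)=\varphi_g(t)t^{r-d/p},\quad \hat u=u\,h^{1/p},\quad w(t)=\varphi_v(t)\Bigl(\frac{t^d}{h(t)}\Bigr)^{1/q},\quad W(t)=\|w\|_{q,(0,t)}.
$$
Define $\fA=\fA(\varphi_v)$ by
\begin{align*}
\fA&=\Bigl(\int_0^1W^{\nu-q}(t)\,\|\hat u\|^\nu_{p',(t,1)}\,w^q(t)\,\frac{dt}t\Bigr)^{1/\nu}&&\text{if }p>q,\\
\fA&=\sup_{0<t<1}W(t)\,\|\hat u\|_{p',(t,1)}&&\text{if }p=q,\\
\fA&=\fA_1+\fA_2&&\text{if }p<q,
\end{align*}
where
$$
\fA_1=\sup_{0<t<1}h^{1/q}(t)\,W(t)\,\|u\|_{p',(t,1)},\qquad
\fA_2=\sup_{0<\ell\le t\le1/2}\varphi_g(t)\,\ell^{\,r-\frac dp+\frac{d-1}q}\|\varphi_v\|_{L_q(t,t+\ell)}.
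$$

The linear span $\cW$ of $W^r_{p,g}(\Omega)$ is a Banach space with the norm $\|f\|_\cW=\|\nabla^rf/g\|_{L_p(\Omega)}+\|f\|_{L_1(K)}$, where $K\subset\Omega$ is a closed cube; different cubes give equivalent norms. Let $\fC=\fC(\varphi_v)$ be the norm of the identity map $\cW\to L_{q,v}(\Omega)$. By the closed graph theorem, (\ref{emb}) holds if and only if $\fC<\infty$. Polynomials of degree less than $r$ form the space $\mathcal P_{r-1}$.

\begin{Trm}\label{main}
Let $(\Omega,\Gamma)$ be admissible.
\begin{enumerate}
\item We have $\fC\lesssim\fA$. If $\fA<\infty$, there is a continuous linear operator $P:L_{q,v}(\Omega)\to\mathcal P_{r-1}$ such that
$$
\|f-Pf\|_{L_{q,v}(\Omega)}\lesssim\fA\,\|\nabla^rf/g\|_{L_p(\Omega)},\qquad f\in\cW.
$$
\item Suppose that $p\ge q$, or that $p<q$ and at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $\displaystyle\int_0^t\frac{s^{d-1}\,ds}{\varphi_g^p(s)h(s)}\lesssim\frac{t^d}{\varphi_g^p(t)h(t)}$ for $0<t\le1$;
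\item[\rm(ii)] $\sup_{0<t<1}h^{1/q}(t)\|u\|_{p',(t,1)}<\infty$;
\item[\rm(iii)] $\Gamma$ is uniformly disconnected.
\end{itemize}
Then $\fA(\varphi_v\chi_{(0,t_*)})\lesssim\fC(\varphi_v)$ for some $t_*>0$ independent of $\varphi_v$. If, moreover, $\varphi_v$ is locally bounded on $(0,1]$, then {\rm(\ref{emb})} holds if and only if $\fA<\infty$.
\end{enumerate}
\end{Trm}

For the weights of \cite{V1} one of (i), (ii) always holds, so the problem considered there is solved for all values of the parameters.

\begin{Cor}\label{reg}
Let $(\Omega,\Gamma)$ be admissible, $h(t)=t^\theta\Lambda(t)$ with $0\le\theta<d$, $\varphi_g(t)=t^{-\beta_g}\Psi_g(t)$ and $\varphi_v(t)=t^{-\beta_v}\Psi_v(t)$. Here $\beta_g,\beta_v\in\R$, and each $\Phi\in\{\Lambda,\Psi_g,\Psi_v\}$ is positive, locally absolutely continuous on $(0,1]$, and satisfies $t\Phi'(t)/\Phi(t)\to0$ as $t\to0$. Then {\rm(\ref{emb})} holds if and only if $\fA<\infty$. For $\beta_v>\frac{d-\theta}q$ this never happens, and for $\beta_v<\frac{d-\theta}q$ it happens exactly when
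\begin{equation}\label{simple}
\bigl\|t^{\delta-\beta_g-\beta_v-\theta/\nu}\,\Psi_g(t)\Psi_v(t)\Lambda^{-1/\nu}(t)\bigr\|_{\nu,(0,1)}<\infty.
\end{equation}
\end{Cor}

\begin{Cor}\label{comp}
In the setting of assertion 2 of Theorem \ref{main}, let $\varphi_v$ be locally bounded, $q<\infty$ and $\delta>0$. Then $\cW$ embeds compactly into $L_{q,v}(\Omega)$ if and only if $\fA(\varphi_v\chi_{(0,\tau)})\to0$ as $\tau\to0$. For $p>q$ this is equivalent to $\fA<\infty$.
\end{Cor}

With no further hypothesis, $\fA<\infty$ is the weakest sufficient condition that can be stated in terms of $h$, $\varphi_g$ and $\varphi_v$.

\begin{Trm}\label{univ}
Let $h$ be such that admissible pairs exist, and let $\varphi_v$ be locally bounded on $(0,1]$. Then {\rm(\ref{emb})} holds for all admissible pairs if and only if $\fA<\infty$.
\end{Trm}

One would like to know that $\fA<\infty$ is necessary for each individual pair, that is, to delete (i)--(iii). This turns out to be false.

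\begin{Trm}\label{counter}
Let $d\ge2$, $p<q$, $h(t)=t^{d-1}$, $|x|=\max|x_i|$ and $\varepsilon>0$. There are positive continuous functions $\varphi_g$, $\varphi_v$, both satisfying {\rm(\ref{doub})}, with
\begin{equation}\label{ind}
\Bigl(\frac ts\Bigr)^{-\frac1p-\varepsilon}\le\frac{\varphi_g(s)}{\varphi_g(t)}\le\Bigl(\frac ts\Bigr)^{r-\frac dp+\frac{d-1}q+\varepsilon},\qquad0<s<t\le1,
\end{equation}
such that $\fA=\infty$, yet {\rm(\ref{emb})} holds when $\Omega=(0,\frac12)^d$ and $\Gamma$ is a face of this cube. For the same $h$, $\varphi_g$, $\varphi_v$ the inclusion fails for another admissible pair.
\end{Trm}

Both exponents in (\ref{ind}) are sharp: with $-\varepsilon$ in place of $\varepsilon$, the left inequality implies (i) and the right one implies (ii). For a fixed pair with $p<q$ and none of (i)--(iii) we give no criterion; by Theorem \ref{counter}, it would have to involve more of the geometry than $h$. Remark \ref{nondoub} shows that (\ref{doub}) cannot simply be dropped either.

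Finally, for scale-invariant power weights we need no regularity of $\Gamma$ at all. Below, $\dim_A$ is the Assouad dimension.

\begin{Trm}\label{assouad}
Let $\Omega$ be a John domain and $\Gamma\subset\partial\Omega$ any nonempty closed set. Let $1\le p\le q<\infty$, $g=\varrho^{-\beta_g}$, $v=\varrho^{-\beta_v}$ and $\beta_g+\beta_v=\delta>0$. Then {\rm(\ref{emb})} holds if and only if $\beta_vq<d-\dim_A\Gamma$.
\end{Trm}

For $r=1$, $p=q$, $\Gamma=\partial\Omega$ this shows that, among integrable power weights, the sufficient condition of \cite{LO} for the improved Poincar\'e inequality is also necessary.

For doubling $\varphi_v$, $p>1$, $q<\infty$ and $\delta>0$, assertion 1 of Theorem \ref{main} is essentially due to Vasil'eva \cite{V3,V5}. The new points in Theorem \ref{main} are the converse, the endpoint exponents, and the passage to arbitrary $\varphi_v$, which is responsible for the term $\fA_2$.

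Sections 2 and 3 collect notation and known results. Section 4 describes how the values of $\varrho$ are distributed. The upper and lower estimates of $\fC$ are proved in Sections 5 and 6. In Section 7 we deduce Theorem \ref{main}, its corollaries and Theorem \ref{assouad}. Section 8 contains the proofs of Theorems \ref{univ} and \ref{counter}.

\section{Notation}

We write $\mes E$, $\inter E$ and $\chi_E$ for the Lebesgue measure, the interior and the indicator of a set $E$, and put $t_k=2^{-k}$. A cube $Q$ has diameter $\ell_Q$, its concentric dilation by $c$ is $cQ$, and $Q^*=\frac{17}{16}Q$. In a rooted tree, $R\le Q$ means that $R$ lies on the path from the root to $Q$.

Let $N(z,\ell,t)$ be the largest number of points of $\Gamma\cap B_\ell(z)$ with mutual distances greater than $t$. Then $\dim_A\Gamma$ is the infimum of those $\theta$ for which $N(z,\ell,t)\le C_\theta(\ell/t)^\theta$ for all $z\in\Gamma$, $0<t\le\ell$. Extend $h$ by $h(t)=h(1)$ for $t>1$. If $\Gamma$ is an $h$-set, comparison of the measures $\mu$ of balls gives
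\begin{equation}\label{count}
h(2t)\lesssim h(t),\qquad N(z,\ell,t)\asymp h(\ell)/h(t)\quad(z\in\Gamma,\ 0<t\le\ell).
\end{equation}
In particular, $u$ and $\hat u$ satisfy (\ref{doub}); we use this without further comment.

\section{Preliminary results}

The first result gives the Whitney covering of a John domain the structure of a tree; see \cite{V0,LG} and \cite[\S2]{LO}.

\begin{trma}\label{whit}
A John domain $\Omega$ is the union of a family $\Theta$ of closed non-overlapping dyadic cubes such that the cubes $Q^*$, $Q\in\Theta$, lie in $\Omega$, have bounded overlap, and satisfy $\dist(Q^*,\partial\Omega)\asymp\ell_Q$. The family $\Theta$ is the vertex set of a tree with a root $Q_0$ in which adjacent cubes intersect and, for some constant $C_0$,
$$
S_R:=\bigcup_{Q\ge R}Q\subset C_0R,\qquad R\in\Theta.
$$
\end{trma}

Next comes the Poincar\'e inequality on a cube, combined with the Sobolev embedding theorem with respect to a measure, due to Adams and Maz'ya \cite[\S1.1.11 and Theorem 1.4.5]{mazya}.

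\begin{trma}\label{local}
For a cube $Q$, let $P_Qf\in\mathcal P_{r-1}$ be such that $f-P_Qf$ is orthogonal to $\mathcal P_{r-1}$ on $Q^*$, and put $E_Q=\ell_Q^{r-d/p}\|\nabla^rf\|_{L_p(Q^*)}$. Then:
\begin{enumerate}
\item $\|f-P_Qf\|_{L_1(Q^*)}\lesssim\ell_Q^dE_Q$;
\item $\|f-P_Qf\|_{L_\infty(Q)}\lesssim E_Q$ if $r>d/p$, or if $p=1$ and $r=d$;
\item $\|f-P_Qf\|_{L_q(Q,\lambda)}\lesssim m^{1/q}E_Q$ if $q<\infty$ and $\lambda$ is an absolutely continuous measure such that $\lambda(Q\cap B_\ell(x))\le m(\ell/\ell_Q)^\varkappa$ for all $x$ and all $\ell\le\ell_Q$, where $\varkappa=\max\{d-1,\,q(d/p-r)\}\le d$.
\end{enumerate}
\end{trma}

We shall use two Hardy inequalities. For the first, see \cite[\S1.3]{mazya} and \cite{SS}.

\begin{trma}\label{hardy}
For $1\le q\le p\le\infty$, the norm of the operator $\psi\mapsto w(t)\int_t^1\hat u(s)\psi(s)\frac{ds}s$ from $L_p((0,1),\frac{dt}t)$ to $L_q((0,1),\frac{dt}t)$ is comparable to $\fA$, with constants depending only on $p$ and $q$.
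\end{trma}

\begin{trma}\label{tree}
Let $1\le p<q\le\infty$, and let $u_R$, $m_R$, $a_R$ be nonnegative numbers indexed by a countable rooted tree. Then
$$
\Bigl\|\Bigl(m_Q\sum_{R\le Q}u_Ra_R\Bigr)_Q\Bigr\|_{l_q}\le C(p,q)\,\sup_Q\Bigl(\|(u_R)_{R\le Q}\|_{l_{p'}}\|(m_R)_{R\ge Q}\|_{l_q}\Bigr)\,\|a\|_{l_p}.
$$
\end{trma}

For $1<p<q<\infty$ this is \cite[Theorem 1]{V5}. For $p=1$ it is Minkowski's inequality, and for $q=\infty$ it is H\"older's.

\section{The distribution of the distance function}

In this section $F\ge0$ is a measurable function on $(0,\infty)$.

\begin{Lem}\label{up}
For every ball $B$ of radius $\ell$,
$$
\int_{B\setminus\Gamma}F(\varrho(x))\,dx\lesssim h(\ell)\int_0^\ell F(t)\frac{t^{d-1}}{h(t)}\,dt+\ell^{d-1}\int_\ell^\infty F(t)\,dt.
$$
\end{Lem}

\begin{proof}
It suffices to take $F=\chi_E$ with $E$ a Borel set. First let $E\subset[\ell,\infty)$. Fix a finite $\frac12$-net $\{e_i\}$ in the unit sphere. Let $G_i$ consist of those $y\in B\cap\varrho^{-1}(E)$ that have a nearest point $z\in\Gamma$ for which the vector $e=(y-z)/\varrho(y)$ satisfies $|e-e_i|\le\frac12$. These Borel sets cover $B\cap\varrho^{-1}(E)$. For $y\in G_i$ and $0\le s\le\ell$,
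$$
\varrho(y-se_i)\le|y-se-z|+s/2=\varrho(y)-s/2.
$$
Hence, on the intersection of $G_i$ with a segment of length $\ell$ parallel to $e_i$, the function $\varrho$ is injective and has a $2$-Lipschitz inverse. This intersection therefore has length at most $2\mes E$. By Fubini's theorem, $\mes G_i\lesssim\ell^{d-1}\mes E$.

Now let $E\subset[t,2t]$ with $2t\le\ell$. By (\ref{count}), the set $B\cap\{\varrho\le2t\}$ is covered by $\lesssim h(\ell)/h(t)$ balls of radius $t$. Apply the first case to each of them, and sum over dyadic intervals.
\end{proof}

We record two consequences. First,
\begin{equation}\label{ball}
\|v\|_{L_q(\Omega\cap B_t(z))}\lesssim h^{1/q}(t)W(t),\qquad z\in\Gamma,\ 0<t\le1.
\end{equation}
Second, let $G\subset\Omega$, $\diam G\le\ell\lesssim t$ and $\varrho\asymp t$ on $G$. If $I$ is the smallest interval containing $\varrho(G)$, then
\begin{equation}\label{small}
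\|v\|_{L_q(G)}\lesssim\ell^{(d-1)/q}\|\varphi_v\|_{L_q(I)}.
\end{equation}
For $q=\infty$ these estimates hold because preimages of null sets under $\varrho|_\Omega$ are null. The next lemma is applied to $L_\infty$-norms in the same way.

\begin{Lem}\label{low}
There are positive constants $t_*$, $c_1$, $C_1$ such that for $z\in\Gamma$ and $0<t\le t_*$ the following assertions hold.
\begin{enumerate}
\item For $0<\ell\le c_1t$ there is a point $x$ such that $B_{8\ell}(x)\subset\Omega\cap B_{C_1t}(z)$, $\,t/2\le\varrho\le2t$ on $B_{8\ell}(x)$, and
$$
\int_{B_{4\ell}(x)}F(\varrho(y))\,dy\gtrsim\ell^{d-1}\int_t^{t+\ell}F(s)\,ds.
$$
\item $\displaystyle\int_{\Omega\cap B_{(C_1+1)t}(z)}F(\varrho(y))\,dy\gtrsim h(t)\int_0^tF(s)\frac{s^{d-1}}{h(s)}\,ds$.
\end{enumerate}
Assertion 1 is valid for every nonempty closed set $\Gamma\subset\partial\Omega$.
\end{Lem}

\begin{proof}
Take $c_1=\min\{a,1\}/16$, $t_*\le\varrho(x_*)/2$, and put $\tau=t+2\ell$. Choose $x'\in\Omega$ with $|x'-z|<\tau/2$. The curve $\gamma_{x'}$ contains a point $x=\gamma_{x'}(s)$ with $\varrho(x)=\tau$. We have $s\ge\tau/2$ because $\varrho$ is $1$-Lipschitz, and $as\le\tau$ by the John condition. Thus $B_{a\tau/2}(x)\subset\Omega$ and $|x-z|\le\tau/a+\tau/2$, which gives the stated properties of $B_{8\ell}(x)$.

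Let $e$ be the unit vector directed from $x$ to a nearest point of $\Gamma$. For $y\in B_{\ell/2}(x)$ the segment $[y,y+3\ell e]$ lies in $B_{4\ell}(x)$, and
$$
\varrho(y)\ge t+\tfrac32\ell,\qquad\varrho(y+3\ell e)\le\varrho(x+3\ell e)+\tfrac12\ell\le t-\tfrac12\ell.
$$
Since $\varrho$ is $1$-Lipschitz, the preimage in this segment of a set $E\subset[t,t+\ell]$ has length at least $\mes E$. Fubini's theorem yields assertion 1.

To prove assertion 2, split $(0,t]$ into intervals $I=(s,(1+c_1)s]$. By (\ref{count}), for each of them $\Gamma\cap B_t(z)$ contains $\gtrsim h(t)/h(s)$ points with mutual distances greater than $2C_1s$. Apply assertion 1 at these points to $F\chi_I$. The resulting balls are disjoint, so the estimates can be added. Then sum over $I$.
\end{proof}

The last lemma is a version, relative to $\Omega$, of the known self-improvement of Aikawa's condition (see \cite[\S3]{DILTV}).

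\begin{Lem}\label{aik}
Let $\Gamma\subset\partial\Omega$ be any nonempty closed set and let $b\ge0$. If $\int_{\Omega\cap B_t(z)}\varrho^{-b}dx\le Ct^{d-b}$ for all $z\in\Gamma$ and all small $t$, then $\dim_A\Gamma<d-b$. In particular, $\dim_A\Gamma<d$.
\end{Lem}

\begin{proof}
For large $k$, let $\mathcal D_k$ be the family of half-open dyadic cubes of side $t_k$ that meet $\Gamma$. Assertion 1 of Lemma \ref{low} assigns to each such cube a ball in $\Omega$ of radius $\asymp t_k$, at distance $\lesssim t_k$ from the cube, on which $\varrho\asymp t_k$. All these balls together have bounded overlap. For $\Delta\in\mathcal D_j$ and $k\ge j$, let $n_k$ be $t_k^{d-b}$ times the number of cubes of $\mathcal D_k$ inside $\Delta$, and let $T_k=\sum_{i\ge k}n_i$. The hypothesis gives $T_j\le C't_j^{d-b}$ with some $C'>1$ independent of $\Delta$. Applying this bound to each cube of $\mathcal D_k$ inside $\Delta$, we get $T_k\le C'n_k=C'(T_k-T_{k+1})$. Hence $n_k\le T_k\le C'(1-1/C')^{k-j}t_j^{d-b}$, and the assertion follows.
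\end{proof}

\section{The upper estimate}

Here we prove that $\fC\lesssim\fA$, assuming $\fA<\infty$. Of the properties (\ref{count}), only the doubling of $h$ and the \emph{upper} bound for $N$ are used.

\subsection{Reduction to a sum over the tree}

For $Q\in\Theta$ let $\varrho_Q$ be the value of $\varrho$ at the center of $Q$. Since $\varrho\ge\dist(\cdot,\partial\Omega)$, we have $\ell_Q\lesssim\varrho_Q$ and $\varrho\asymp\varrho_Q$ on $Q^*$. Given $f\in\cW$, put
$$
u_Q=\varphi_g(\varrho_Q)\ell_Q^{r-d/p},\qquad a_Q=\|\nabla^rf/g\|_{L_p(Q^*)}.
$$
Then $E_Q\asymp u_Qa_Q$ and $\|a\|_{l_p}\lesssim\|f\|_\cW$.

Let $R'$ be the parent of $R$. The two cubes have comparable sizes, and $R^*\cap(R')^*$ contains a cube of diameter $\asymp\ell_R$. By assertion 1 of Theorem \ref{local} and the equivalence of norms on $\mathcal P_{r-1}$, we get $|P_Rf-P_{R'}f|\lesssim E_R+E_{R'}$ on $C_0R$. Summing along the path from $Q_0$ to $Q$, we obtain for $f_0=f-P_{Q_0}f$
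\begin{equation}\label{chain}
|f_0|\lesssim|f-P_Qf|+\sum_{R\le Q}u_Ra_R\qquad\text{on }Q.
\end{equation}
Take $K=Q_0^*$. Then $|P_{Q_0}f|\lesssim\|f\|_\cW$ on $\Omega$. Also $\|v\|_{L_q(\Omega)}\lesssim W(\frac12)\lesssim\fA$, by (\ref{ball}) and by Theorem \ref{hardy} or the definition of $\fA_1$. So it remains to prove that
\begin{equation}\label{goal}
\|f_0\|_{L_{q,v}(\Omega)}\lesssim\fA\,\|a\|_{l_p}.
\end{equation}

\subsection{Case $p\ge q$}

For $k\ge1$ put
$$
\Omega_k=\{x\in\Omega:\ t_{k+1}<\varrho(x)\le t_k\},\qquad\Theta_k=\{R\in\Theta:\ t_{k+1}<\varrho_R\le t_k\},
$$
$$
w_k=\|w\|_{q,(t_{k+1},t_k)},\qquad b_k=\|(a_R)_{R\in\Theta_k}\|_{l_p}.
$$
If $w_k=0$, then $v=0$ almost everywhere on $\Omega_k$, and we disregard this layer. Otherwise, for $q<\infty$, let $d\lambda_k=w_k^{-q}v^q\chi_{\Omega_k}dx$. By Lemma \ref{up},
\begin{equation}\label{lam}
\lambda_k(B_\ell(x))\lesssim h(\ell)\ \text{ if }\ell\gtrsim t_k,\qquad\lambda_k(B_\ell(x))\lesssim h(t_k)(\ell/t_k)^{d-1}\ \text{ if }\ell\lesssim t_k.
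\end{equation}
In particular $\lambda_k(\Omega)\lesssim1$, and H\"older's inequality gives
\begin{equation}\label{hold}
\|f_0\|_{L_{q,v}(\Omega_k)}\lesssim w_k\|f_0\|_{L_p(\lambda_k)}.
\end{equation}
For $p=q=\infty$ let $\lambda_k$ be Lebesgue measure on $\Omega_k$. Then (\ref{hold}) remains true, and (\ref{lam}) is not needed below, since it enters with the exponent $1/p=0$.

We claim that, for some constant $c\in\N$,
\begin{equation}\label{layer}
\|f_0\|_{L_p(\lambda_k)}\lesssim\sum_{j=1}^{k+c}\hat u(t_j)b_j.
\end{equation}
Suppose that $R\in\Theta_j$ and $S_R$ meets $\Omega_k$. Since $\varrho\lesssim t_j$ on $C_0R$, we have $j\le k+c$. If $C_0\ell_R\le t_j/4$, then $t_k\asymp t_j$; otherwise $\ell_R\asymp t_j\gtrsim t_k$. In both cases (\ref{lam}) gives $\lambda_k(S_R)\lesssim h(t_j)(\ell_R/t_j)^{d-1}$, so
$$
u_R\,\lambda_k(S_R)^{1/p}\lesssim\hat u(t_j)(\ell_R/t_j)^{r-1/p}.
$$
For cubes $R$ of one diameter $\ell$, the sets $S_R\subset C_0R$ have bounded overlap. Hence
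$$
\Bigl\|\sum_{R\in\Theta_j,\ \ell_R=\ell}u_Ra_R\chi_{S_R}\Bigr\|_{L_p(\lambda_k)}\lesssim\hat u(t_j)(\ell/t_j)^{r-1/p}\,\|(a_R)_{R\in\Theta_j,\ \ell_R=\ell}\|_{l_p}.
$$
The sum of the right-hand sides over all possible $\ell\lesssim t_j$ is $\lesssim\hat u(t_j)b_j$. For $p>1$ this is because $r-1/p>0$, and for $p=1$ because $l_1$-norms add. By Minkowski's inequality, the second term in (\ref{chain}) obeys (\ref{layer}).

As for the first term, a cube $Q$ that meets $\Omega_k$ belongs to some $\Theta_j$ with $|j-k|\le c$. Use (\ref{lam}) and Theorem \ref{local} with $q=p$ and $\varkappa=d-1$ (assertion 2 if $p=\infty$). We get
$$
\|f-P_Qf\|_{L_p(Q,\lambda_k)}\lesssim\hat u(t_j)(\ell_Q/t_j)^{r-1/p}a_Q\lesssim\hat u(t_j)a_Q.
$$
Taking the $l_p$-norm over $Q$ completes the proof of (\ref{layer}).

Define $\psi=b_j+\dots+b_{j+c}$ on $(t_j,t_{j-1}]$, $j\ge1$. Then $\|\psi\|_{p,(0,1)}\lesssim\|a\|_{l_p}$, and the right-hand side of (\ref{layer}) is $\lesssim\int_t^1\hat u\psi\frac{ds}s$ for every $t\le t_k$. Now (\ref{goal}) follows from (\ref{hold}) and Theorem \ref{hardy}.

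\subsection{Case $p<q$}

Let $G\subset\Omega$, $\diam G\lesssim\ell\lesssim\ell'\lesssim t$, and $\varrho\asymp t$ on $G$. The interval $I$ in (\ref{small}) is covered by a bounded number of intervals of length $\asymp\ell'$ that occur in the definition of $\fA_2$. Therefore
\begin{equation}\label{a2}
\varphi_g(t)(\ell')^{r-d/p}\|v\|_{L_q(G)}\lesssim\fA_2\,(\ell/\ell')^{(d-1)/q}.
\end{equation}
For $q<\infty$, apply this to $G=Q\cap B_\ell(x)$, once with $\ell'=\ell$ and once with $\ell'=\ell_Q$. We obtain $\int_Gv^q\,dx\lesssim\fA_2^qu_Q^{-q}(\ell/\ell_Q)^\varkappa$ with $\varkappa$ as in Theorem \ref{local}; note that $\varkappa\le d$ by (\ref{sob}). For $q=\infty$ we have $\|v\|_{L_\infty(Q)}\lesssim\fA_2/u_Q$. In either case Theorem \ref{local} gives
$$
\|f-P_Qf\|_{L_{q,v}(Q)}\lesssim\fA_2\,a_Q.
$$
As $\|a\|_{l_q}\le\|a\|_{l_p}$, the first term in (\ref{chain}) obeys (\ref{goal}).

For the second term we use Theorem \ref{tree} with $m_Q=\|v\|_{L_q(Q)}$. It is enough to show that
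\begin{equation}\label{test}
\|(u_R)_{R\le Q}\|_{l_{p'}}\|v\|_{L_q(S_Q)}\lesssim\fA,\qquad Q\in\Theta.
\end{equation}
Put $t=\varrho_Q$. If $R\le Q$, then $Q\subset C_0R$. So $\ell_R\gtrsim\ell_Q$, and the number of such $R$ of each size is bounded. Call $R$ large if $C_0\ell_R\ge t/2$, and small otherwise.

The set $S_Q$ lies in a ball $B_{t'}(z)$ with $z\in\Gamma$, $t'\asymp t$, $t'\le\frac12$. For large $R$ we have $\varrho_R\asymp\ell_R$ and $u_R\asymp u(\ell_R)$. Thus the $l_{p'}$-norm of these $u_R$ is $\lesssim\|u\|_{p',(t',1)}$, and by (\ref{ball}) their contribution to (\ref{test}) is $\lesssim\fA_1$.

For small $R$ we have $\varrho\asymp t$ on $C_0R\supset S_Q$. Hence $u_R\asymp\varphi_g(t)\ell_R^{r-d/p}$, and by (\ref{a2})
$$
u_R\|v\|_{L_q(S_Q)}\lesssim\fA_2\,(\ell_Q/\ell_R)^{(d-1)/q}.
$$
If $p=1$ or $(d-1)/q>0$, the $l_{p'}$-norm of these numbers is $\lesssim\fA_2$. Otherwise $p>1$ and either $d=1$ or $q=\infty$, so that $r>d/p$. Then the $l_{p'}$-norm of the $u_R$ over small $R$ is comparable to its largest term, and the same bound follows. This proves (\ref{test}) and (\ref{goal}).

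\section{The lower estimate}

Take $t_*$ as in Lemma \ref{low} and so small that $\varrho>2t_*$ on $K$. Replacing $\varphi_v$ by $\varphi_v\chi_{(0,t_*)}$ does not increase $\fC$, so we assume that $\varphi_v=0$ on $[t_*,1]$. We prove that $\fA\lesssim\fC$ under the hypotheses of assertion 2 of Theorem \ref{main}.

\subsection{Case $p\ge q$}

By mollifying indicators, choose smooth functions $0\le\eta_i\le1$, $i\ge0$, such that $\eta_i=1$ on $\{\varrho\le t_i\}$, $\eta_i=0$ on $\{\varrho\ge2t_i\}$ and $|\nabla^r\eta_i|\lesssim t_i^{-r}$. The sets where $\nabla^r\eta_i\ne0$ are disjoint, and by Lemma \ref{up} they have measure $\lesssim t_i^d/h(t_i)$. Hence $\|\nabla^r\eta_i/g\|_{L_p(\Omega)}\lesssim1/\hat u(t_i)$.

Given $\psi\ge0$ with $\|\psi\|_{p,(0,1)}=1$, put
$$
f=\sum_{i\ge0}c_i\eta_i,\qquad c_i=\int_{t_{i+1}}^{t_i}\hat u\psi\,\frac{ds}s\lesssim\hat u(t_i)\|\psi\|_{p,(t_{i+1},t_i)}.
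$$
The sum is locally finite in $\Omega$, and only a fixed finite set of terms is present on $K$. So $\|f\|_\cW\lesssim1$. On the other hand, $f(x)\ge\int_{\varrho(x)}^1\hat u\psi\frac{ds}s$. Assertion 2 of Lemma \ref{low} with $t=t_*$ gives
$$
\Bigl\|w(t)\int_t^1\hat u\psi\,\frac{ds}s\Bigr\|_{q,(0,1)}\lesssim\|f\|_{L_{q,v}(\Omega)}\lesssim\fC.
$$
By Theorem \ref{hardy}, $\fA\lesssim\fC$.

\subsection{Case $p<q$}

{\bf Step 1.} Let $t\le t_*$ and $\ell\le c_1t$, and take $x$ from Lemma \ref{low}. Let $f$ be a smooth function equal to $1$ on $B_{4\ell}(x)$ and supported in $B_{8\ell}(x)$, with $|\nabla^rf|\lesssim\ell^{-r}$. It vanishes on $K$, so
$$
\ell^{(d-1)/q}\|\varphi_v\|_{L_q(t,t+\ell)}\lesssim\|f\|_{L_{q,v}(\Omega)}\lesssim\fC\,\ell^{d/p-r}/\varphi_g(t).
$$
For $c_1t<\ell\le t$, subdivide $(t,t+\ell)$ into a bounded number of equal parts. Thus $\fA_2\lesssim\fC$.

{\bf Step 2.} Taking $f\equiv1$ and using Lemma \ref{low}, we get $W(1)=W(t_*)\lesssim\fC$. Under (ii) this already gives $\fA_1\lesssim\fC$.

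{\bf Step 3.} Suppose that (i) or (iii) holds. We claim that there is $\zeta\in(0,1)$ such that for all $z\in\Gamma$, $0<t\le1$ some smooth function $0\le\eta\le1$ satisfies
\begin{equation}\label{cut}
\eta=1\text{ on }B_{\zeta t}(z),\qquad\eta=0\text{ outside }B_t(z),\qquad\|\nabla^r\eta/g\|_{L_p(\Omega)}\lesssim1/u(t).
\end{equation}
Under (i), Lemma \ref{up} gives $\int_{\Omega\cap B_t(z)}g^{-p}dx\lesssim t^d\varphi_g^{-p}(t)$, so the usual cut-off function works with $\zeta=\frac12$. (For power-logarithmic weights, such functions were used in \cite{V4} to estimate widths from below.) Under (iii), take the set $E$ from Definition 3 for the radius $t/2$. Let $\eta=1$ where $\dist(\cdot,E)\le ct/6$, let $\eta=0$ where $\dist(\cdot,E)\ge ct/3$, and let $|\nabla^r\eta|\lesssim t^{-r}$. On the transition set $ct/6\le\varrho\le t$, and (\ref{cut}) follows with $\zeta=c/6$.

Fix $z$, and let $\eta_i$ correspond to $t=\zeta^i$. The derivatives $\nabla^r\eta_i$ are supported in non-overlapping annuli, and $\eta_i=0$ on $K$ for large $i$. So for $c_i\ge0$ the function $f=\sum_{i=0}^jc_iu(\zeta^i)\eta_i$ satisfies $\|f\|_\cW\lesssim\|(c_i)\|_{l_p}$. It equals $\sum_{i=0}^jc_iu(\zeta^i)$ on $B_{\zeta^{j+1}}(z)$. Optimizing over $(c_i)$, we get
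$$
\|u\|_{p',(\zeta^{j+1},1)}\,\|v\|_{L_q(\Omega\cap B_{\zeta^{j+1}}(z))}\lesssim\fC,\qquad j\ge0.
$$
We may assume that $t_*$ was chosen with $(C_1+1)t_*\le\zeta$. For $t\le t_*$ take $j$ such that $\zeta^{j+2}<(C_1+1)t\le\zeta^{j+1}$. By assertion 2 of Lemma \ref{low},
$$
h^{1/q}(t)W(t)\|u\|_{p',(t,1)}\lesssim\fC.
$$
For $t>t_*$ the same holds, since $W(t)=W(t_*)$. Hence $\fA_1\lesssim\fC$.

\section{The proof of the embedding theorems}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The two estimates of $\fC$ were obtained in Sections 5 and 6.

Let $\fA<\infty$, and let $v$ be nonzero (otherwise take $P=0$). Then $\mathcal P_{r-1}$ is a finite-dimensional subspace of $L_{q,v}(\Omega)$, so there is a projection $P$ onto it with $\|P\|\le\dim\mathcal P_{r-1}$. We have $f-Pf=f_0-Pf_0$, and $\|f_0\|_\cW\lesssim\|\nabla^rf/g\|_{L_p(\Omega)}$ by Theorem \ref{local}. This completes assertion 1.

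The functional $\fA$ is comparable to a monotone subadditive functional of $\varphi_v$ (for $p>q$, by Theorem \ref{hardy}). Also $\fA(\chi_{[\tau,1]})<\infty$ for every $\tau>0$, since $\delta\ge0$. So for locally bounded $\varphi_v$ the quantities $\fA(\varphi_v)$ and $\fA(\varphi_v\chi_{(0,t_*)})$ are finite simultaneously. This completes assertion 2.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{reg}]
In this proof constants may depend on $\varphi_v$. For each of the slowly varying functions $\Phi$ and every $\varepsilon>0$ we have $(t/s)^\varepsilon\lesssim\Phi(t)/\Phi(s)\lesssim(s/t)^\varepsilon$ for $t\le s$.

Let $p<q$. If $\beta_gp+d-\theta>0$, then (i) holds. Otherwise $uh^{1/q}$ is, up to a slowly varying factor, a power of $t$ with exponent
$$
r-\frac dp-\beta_g+\frac\theta q\ge r-\theta\Bigl(\frac1p-\frac1q\Bigr)>\delta\ge0.
$$
Then $h^{1/q}(t)\|u\|_{p',(t,1)}\le\|uh^{1/q}\|_{p',(0,1)}<\infty$, which is (ii). Thus the criterion of Theorem \ref{main} applies for all $p$ and $q$.

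If $\beta_v>\frac{d-\theta}q$, then $W\equiv\infty$. Let $\beta_v<\frac{d-\theta}q$. Then $W\asymp w$, and $w(t)\lesssim(t/s)^\varepsilon w(s)$ for $t\le s$ with some $\varepsilon>0$. Denote by $F$ the function in (\ref{simple}).

For $p<q$ we have $F=h^{1/q}wu$. Hence $\fA_2\asymp\sup F$, and $h^{1/q}(t)W(t)u(s)\lesssim(t/s)^\varepsilon F(s)$ for $t\le s$, which gives $\fA_1\lesssim\sup F$.

For $p\ge q$ we have $F=w\hat u$. The operator in Theorem \ref{hardy} is dominated by $\int_t^1(t/s)^\varepsilon F\psi\frac{ds}s$, so $\fA\lesssim\|F\|_{\nu,(0,1)}$ by Young's and H\"older's inequalities. Conversely, $\|\hat u\|_{p',(t,1)}\gtrsim\hat u(t)$ for $t\le\frac12$, whence $\fA\gtrsim\|F\|_{\nu,(0,1/2)}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{comp}]
By Theorem \ref{main}, the stated condition means that $\fC(\varphi_v\chi_{(0,\tau)})\to0$. It is necessary, because on a compact subset of $L_{q,v}(\Omega)$ the norms over $\{\varrho<\tau\}$ tend to zero uniformly.

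For sufficiency it is enough to show that the embedding with the weight $v\chi_{\{\varrho\ge\tau\}}$ is compact for each $\tau>0$. Choose $q_1\in(q,\infty)$ with $r+d/q_1-d/p>0$. By assertion 1 of Theorem \ref{main}, the unit ball of $\cW$ is bounded in $L_{q_1}(\Omega\cap\{\varrho\ge\tau\})$. By Rellich's theorem it is precompact in $L_q$ on compact subsets of $\Omega$. Hence it is precompact in $L_q(\Omega\cap\{\varrho\ge\tau\})$, and on this set $v$ is bounded.

The assertion for $p>q$ follows from the dominated convergence theorem.
\end{proof}

The necessity part of the next proof tests the embedding on cut-off functions to obtain Aikawa's condition. For Hardy inequalities this idea goes back to \cite{KZ}; see also \cite{DILTV}.

\begin{proof}[\bf Proof of Theorem \ref{assouad}]
We may assume $\diam\Omega\le\frac12$, and we allow constants to depend on $v$. Suppose that $\dim_A\Gamma<\theta<d-\beta_vq$, and put $h(t)=t^\theta$. The upper bound in (\ref{count}) holds, so Lemma \ref{up} and Section 5 apply. With $\varepsilon=\frac{d-\theta}q-\beta_v>0$ we have $w(t)=t^\varepsilon$ and $u(t)h^{1/q}(t)=t^{-\varepsilon}$. Hence $\fA<\infty$, and (\ref{emb}) holds.

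Conversely, assume (\ref{emb}). If $\beta_v\le0$, the required inequality follows from Lemma \ref{aik}. Let $\beta_v>0$, $z\in\Gamma$, and let $t$ be so small that $\varrho>2t$ on $K$. The function $\Phi(s)=\|v\|_{L_q(\Omega\cap B_s(z))}$ is bounded, because $1\in L_{q,v}(\Omega)$. Put $s_i=(2-2^{-i})t$. Test the embedding on a cut-off function between $B_{s_i}(z)$ and $B_{s_{i+1}}(z)$. Since $1/g=\varrho^\delta v$, H\"older's inequality gives
$$
\Phi(s_i)\lesssim2^{ir}t^{-\delta}\|\varrho^\delta v\|_{L_q(\Omega\cap B_{s_{i+1}}(z))}.
$$
For every $\varepsilon>0$ we have $\varrho^\delta v\le(\varepsilon t)^\delta v+(2t)^\delta(\varepsilon t)^{-\beta_v}$ on $B_{2t}(z)$. Thus
$$
\Phi(s_i)\le C2^{ir}\bigl(\varepsilon^\delta\Phi(s_{i+1})+\varepsilon^{-\beta_v}t^{d/q-\beta_v}\bigr).
$$
Put $L=r(1+\beta_v/\delta)$ and choose $\varepsilon$ from $C2^{ir}\varepsilon^\delta=2^{-L-1}$. Then
$$
\Phi(s_i)\le2^{-L-1}\Phi(s_{i+1})+C'2^{iL}t^{d/q-\beta_v}.
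$$
Iterating and using the boundedness of $\Phi$, we get $\Phi(t)\le2C't^{d/q-\beta_v}$. It remains to apply Lemma \ref{aik} with $b=\beta_vq$.
\end{proof}

\section{Dependence on the geometry of the $h$-set}

\begin{proof}[\bf Proof of Theorem \ref{univ}]
By Theorem \ref{main}, it suffices to find one admissible pair with $\Gamma$ uniformly disconnected. For $d=1$ every admissible $\Gamma$ is finite, so let $d\ge2$. We use a Cantor construction, as is usual for $h$-sets (cf.\ \cite{bricchi}).

Since some admissible pair exists, Lemma \ref{aik} and (\ref{count}) give $h(\ell)/h(t)\le C(\ell/t)^\theta$ for $t\le\ell$, with $\theta<d$. Choose $M\in\N$ with $2C(3M)^\theta\le M^d$, and put $H_k=h(1)/h((3M)^{-k})$. Define $N_0=1$, $n_k=\lfloor H_k/N_{k-1}\rfloor$ and $N_k=n_kN_{k-1}$. By induction,
$$
H_k/2<N_k\le H_k,\qquad1\le n_k\le2H_k/H_{k-1}\le M^d.
$$

Generation $0$ consists of a closed cube $\Delta$ of diameter $\frac18$. Divide each cube $Q$ of generation $k-1$ into $M^d$ equal cells and select $n_k$ of them. Writing the selected cells as $3Q'$, declare the cubes $Q'$ to be the children of $Q$. Let $\Gamma$ be the limit set. The measure that gives each cube of generation $k$ the mass $1/N_k$ shows that $\Gamma$ is an $h$-set. Since $\Gamma\cap\inter(3Q)\subset Q$ for each cube $Q$ of the construction, $\Gamma$ is uniformly disconnected.

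Put $\Omega=\inter(4\Delta)\setminus\Gamma$; then $\Gamma\subset\partial\Omega$. To check the John condition, let $G_Q=3Q\setminus\bigcup\inter(2Q')$, the union being over the children of $Q$. These sets cover $3\Delta\setminus\Gamma$, and $\dist(G_Q,\partial\Omega)\gtrsim\ell_Q$. Since $d\ge2$, any two points of $G_Q$ are joined within $G_Q$ by a curve of length $\lesssim\ell_Q$. Moreover, $\partial(3Q')\subset G_{Q'}\cap G_Q$. Passing from $x\in G_Q$ through the sets of the successive ancestors of $Q$, we obtain a John curve ending at a fixed point of $\partial(3\Delta)$. A point outside $3\Delta$ is first moved radially to $\partial(3\Delta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
Let $\Gamma$ be the face $\{x_d=0\}$ of $\Omega=(0,\frac12)^d$, so that $\varrho(x)=x_d$. The idea is that on a layer where $g$ is very small, $f$ cannot oscillate along $\Gamma$. Put
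$$
\omega=(d-1)\Bigl(\frac1p-\frac1q\Bigr),\qquad\kappa=r-\omega,\qquad y(t)=u(t)h^{1/q}(t)=\varphi_g(t)t^{\kappa-1/p}.
$$
Then $\omega>0$ and $\kappa>\delta\ge0$. We may assume $\varepsilon<\omega$. For $\tau\in\{t_1,t_2,\dots\}$ let $e_\tau=\tau^{-1/q}\chi_{(\tau/2,\tau)}$. By assertion 1 of Theorem \ref{main},
\begin{equation}\label{first}
\fC(e_\tau)\lesssim\fA(e_\tau)\lesssim\|y\|_{p',(\tau/2,1)}.
\end{equation}

{\bf Step 1.} We show that for $\tau,\sigma\in\{t_1,t_2,\dots\}$ with $\tau<\sigma$,
\begin{equation}\label{second}
\fC(e_\tau)\lesssim\fC(e_\sigma)+\|(s/\sigma)^\omega y(s)\|_{p',(\tau/2,\sigma)}+(\sigma/\tau)^\kappa y(\tau).
\end{equation}
Divide $(0,\frac12)^{d-1}$ into cubes $\Delta$ of side $\sigma$, and put
$$
\Pi=\Delta\times(\tau/2,\tau),\qquad\Pi'=\Delta\times(\sigma/2,\sigma),\qquad a_\Delta=\|\nabla^rf/g\|_{L_p(\Delta\times(0,\sigma))}.
$$
Map $\Pi$ onto the unit cube by dilating the coordinates, and apply the Sobolev inequality there. All sides of $\Pi$ are at most $\sigma$, so
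$$
\tau^{-1/q}\|f\|_{L_q(\Pi)}\lesssim\sigma^{-\omega}\tau^{-1/p}\bigl(\|f\|_{L_p(\Pi)}+\sigma^r\varphi_g(\tau)a_\Delta\bigr).
$$
The second term on the right equals $(\sigma/\tau)^\kappa y(\tau)a_\Delta$. To estimate the first, apply Taylor's formula at the point $\sigma/2$ to $\phi=f(x',\cdot)$. For $\tau/2<x_d<\tau$ it gives
$$
|\phi(x_d)|\lesssim\frac1\sigma\int_{\sigma/2}^\sigma|\phi|\,ds+\int_{\tau/2}^\sigma s^{r-1}|\phi^{(r)}(s)|\,ds.
$$
Since $\varphi_g(s)s^{r-1/p}=s^\omega y(s)$, H\"older's inequality yields
$$
\tau^{-1/p}\|f\|_{L_p(\Pi)}\lesssim\sigma^{\omega-1/q}\|f\|_{L_q(\Pi')}+\|s^\omega y(s)\|_{p',(\tau/2,\sigma)}\,a_\Delta.
$$
Combine these estimates, take the $l_q$-norm over $\Delta$, and use $\|(a_\Delta)\|_{l_q}\le\|(a_\Delta)\|_{l_p}\le\|f\|_\cW$. This proves (\ref{second}).

{\bf Step 2.} We construct a continuous function $y$, and with it $\varphi_g$. Put $\tau_0=1$ and $y(1)=1$. Suppose that $y$ is defined on $[\tau_{n-1},1]$. Continue it to the left as a multiple of $t^{-\varepsilon}$, and choose a power of two $\sigma_n<\tau_{n-1}$ so small that
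$$
y(\sigma_n)\ge1+\|y\|_{p',(\tau_{n-1},1)}.
$$
Keep this formula down to the point $\xi_n$ at which $y(\xi_n)=4^ny(\sigma_n)$. From there continue $y$ as a multiple of $t^{\kappa+\varepsilon}$, down to a power of two $\tau_n<\xi_n$ so small that
$$
(\sigma_n/\tau_n)^\kappa y(\tau_n)\le y(\sigma_n).
$$
The function $\varphi_g(t)=y(t)t^{1/p-\kappa}$ satisfies (\ref{ind}), and hence (\ref{doub}).

{\bf Step 3.} Put $m_n(t)=\max\{t/\tau_n,\tau_n/t\}$. By construction, uniformly in $n$,
$$
\|y\|_{p',(\sigma_n/2,1)}\lesssim y(\sigma_n),\qquad y(s)\le(\sigma_n/s)^\varepsilon y(\sigma_n)\quad(s\le\sigma_n),
$$
$$
(\sigma_n/\tau)^\kappa y(\tau)\le m_n^{\kappa+\varepsilon}(\tau)\,y(\sigma_n).
$$
Use (\ref{first}) for $\tau\ge\sigma_n$, and (\ref{second}) with $\sigma=\sigma_n$ for $\tau<\sigma_n$. As $\varepsilon<\omega$, we obtain $\fC(e_\tau)\lesssim m_n^{\kappa+\varepsilon}(\tau)y(\sigma_n)$ for all $\tau\in\{t_1,t_2,\dots\}$. Let
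$$
\varphi_n(t)=\frac{t^{-1/q}\,m_n^{-r}(t)}{y(\sigma_n)}.
$$
Since $\kappa+\varepsilon<r$, summation over $\tau$ gives $\fC(\varphi_n)\lesssim1$. On the other hand, taking $t=\xi_n$ in the definition of $\fA_1$, we get $\fA_1(\varphi_n)\gtrsim y(\xi_n)/y(\sigma_n)=4^n$.

The function $\varphi_v=\sum_n2^{-n}\varphi_n$ is positive and continuous, and it satisfies (\ref{doub}) because the $\varphi_n$ do so uniformly. We have $\fC(\varphi_v)<\infty$ and $\fA(\varphi_v)=\infty$. The last assertion of the theorem follows from Theorem \ref{univ}.
\end{proof}

\begin{Rem}\label{nondoub}
Without {\rm(\ref{doub})}, the validity of {\rm(\ref{emb})} may depend on the John domain even for $p=q$ and fixed $\Gamma$, $\varphi_g$, $\varphi_v$.
\end{Rem}

Indeed, take $d=2$ and $r=p=q=1$, and let $\Gamma$ be the lower side of $\Omega_1=(0,\frac12)^2$. Put $s_n=8^{-n}$ and $J_n=(n!)^3$. For $n\ge1$ let $\varphi_g=J_n$ on $(s_n,2s_n)$ and $\varphi_v=n/(J_ns_n)$ on $(2s_n,3s_n)$; elsewhere let $\varphi_g=1$ and $\varphi_v=0$. Above the height $2s_n$ we have $g\le J_{n-1}$. Integration along vertical lines shows that the $L_1$-norm of $f$ on each horizontal section there is $\lesssim J_{n-1}\|f\|_\cW$. Since $\sum nJ_{n-1}/J_n<\infty$, (\ref{emb}) holds on $\Omega_1$.

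Now remove from $\Omega_1$ the upper and lateral sides of the rectangles $[s_n,2s_n]\times[s_n,3s_n]$. The resulting domain $\Omega_2$ is a John domain: the rectangles are similar, each is open from below, and each is separated from the others and from $\partial\Omega_1$ by a distance comparable to its size. Let $f_n=\min\{x_2/s_n-1,1\}$ in the $n$th rectangle and $f_n=0$ elsewhere. For large $n$ we have $\|f_n\|_\cW=s_n/J_n$, while $\|f_n\|_{L_{1,v}(\Omega_2)}=ns_n/J_n$. So (\ref{emb}) fails on $\Omega_2$.

\end{document}
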